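\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title[The weighted EGZ theorem for finite groups]{On the weighted Erd\H{o}s--Ginzburg--Ziv theorem for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite group and let $w_1,\ldots,w_k$ be integers whose sum is divisible by $\exp(G)$. In 1996, Caro conjectured for cyclic $G$ that from any sequence of $|G|+k-1$ elements of $G$ one can select $k$ terms $x_1,\ldots,x_k$ with $x_1^{w_1}\cdots x_k^{w_k}=1$. In 2006, Grynkiewicz proved this for all abelian groups. For non-abelian groups, the case of $|G|$ weights equal to $1$ is a theorem of Olson from 1976. We prove the statement for all finite groups and all such weights, with the weights kept in their given order. The bound is attained in every nontrivial finite group. The proof is elementary, and it allows the power maps to be replaced by arbitrary maps.
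\end{abstract}

\subjclass[2020]{Primary 11B75; Secondary 20D60}

\keywords{Erd\H{o}s--Ginzburg--Ziv theorem, Weighted product-one sequence, Non-abelian group, Setpartition}

\maketitle

\section{Introduction and main results}

Let $G$ be a finite group with identity $1$, and let $W=(w_1,\ldots,w_k)$ be a tuple of $k\geq 1$ integers, called {\sl weights}. For a sequence $S=g_1\bm\cdot\ldots\bm\cdot g_\ell$ over $G$, the set of {\sl $W$-weighted products} of $S$ is
$$\Pi_W(S)=\{g_{i_1}^{w_1}\cdots g_{i_k}^{w_k}: i_1,\ldots,i_k\in[1,\ell]\mbox{ pairwise distinct}\}.$$
Thus the terms may be chosen in any order, while the order of the weights is fixed. Let $\mathsf E_W(G)$ be the least $\ell$ such that $1\in\Pi_W(S)$ whenever $S$ has length $\ell$. Constant sequences and the pigeonhole principle show that $\mathsf E_W(G)$ is finite exactly when
\begin{equation}\label{sum}
w_1+\cdots+w_k\equiv 0\pmod{\exp(G)}.
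\end{equation}
If $W$ consists of $|G|$ weights equal to $1$, then $\mathsf E_W(G)$ is the Gao constant $\mathsf E(G)$. The inequality $\mathsf E(G)\leq 2|G|-1$ was obtained for cyclic groups by Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} in 1961, and for all finite groups by Olson \cite{O} in 1976. This unweighted case has been studied intensively. For example, Qu \cite{Q} recently proved that $\mathsf E(G)\leq 3|G|/2$ whenever $G$ is not cyclic.

In his survey of 1996, Caro \cite{C} proposed a weighted form of the Erd\H{o}s--Ginzburg--Ziv theorem.

\begin{conjecture}\label{caro}
If $G$ is cyclic and $W$ satisfies \eqref{sum}, then $\mathsf E_W(G)\leq |G|+k-1$.
\end{conjecture}

Hamidoune \cite{H1,H2} treated abelian groups with weights coprime to $|G|$, and Gao and Jin \cite{GJ} treated cyclic groups of order $p^2$. In 2006, Grynkiewicz \cite{Gr2} proved Conjecture~\ref{caro} together with its extension to all finite abelian groups. This result is known as the weighted Erd\H{o}s--Ginzburg--Ziv theorem.

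Less is known about weights in non-abelian groups. The closest result is due to Hamidoune and Quiroz \cite{HQ}. They work in an arbitrary finite group, but their weights are permutations of $G$ fixing $1$, and these are applied after the sequence has been translated by its most frequent term. A power map need not be a permutation, and in a non-abelian group such a translation changes the equation to be solved. As far as we know, it has remained open whether the theorems of Olson and Grynkiewicz have a common generalization. Our main result shows that they do.

\begin{theorem}\label{main}
Let $G$ be any finite group and let $W=(w_1,\ldots,w_k)$ satisfy \eqref{sum}. Then $\mathsf E_W(G)\leq |G|+k-1$.
\end{theorem}

\begin{remark}\label{sharp}
Let $|G|=n\geq2$. If $W=(1,-1)$ and $S$ lists each element of $G$ once, then $1\notin\Pi_W(S)$. So the bound is attained in every nontrivial finite group. It is also attained for arbitrarily large $k$: if $G=\langle g\rangle$, $n\mid k$ and all weights equal $1$, then $1\notin\Pi_W(1^{[k-1]}\bm\cdot g^{[n-1]})$.
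\end{remark}

We deduce Theorem~\ref{main} from a statement about arbitrary maps. It says that, once a small set of terms has been deleted, allowing the remaining terms to be repeated produces no new products.

\begin{theorem}\label{general}
Let $G$ be a group, finite or infinite, let $\ell\geq k\geq1$, and let $f_1,\ldots,f_k$ be maps from $[1,\ell]$ to $G$. Put
$$\Pi=\{f_1(i_1)\cdots f_k(i_k): i_1,\ldots,i_k\in[1,\ell]\mbox{ pairwise distinct}\}.$$
Then there is a set $Z\subseteq[1,\ell]$ with $|Z|\leq|\Pi|+k-1$ such that
$$f_1(i_1)\cdots f_k(i_k)\in\Pi$$
for all $i_1,\ldots,i_k\in[1,\ell]\setminus Z$, distinct or not.
\end{theorem}

This also bounds the number of weighted products. For abelian $G$ and $|G|$ weights equal to $1$, the next inequality is a theorem of Bollob\'as and Leader \cite{BL}.

\begin{corollary}\label{count}
Let $G$ be a finite group, let $W$ satisfy \eqref{sum}, and let $S$ be a sequence over $G$ with $|S|\geq k$ and $1\notin\Pi_W(S)$. Then
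$$|\Pi_W(S)|\geq |S|-k+1.$$
In particular, if $|S|=|G|+k-2$, then $\Pi_W(S)=G\setminus\{1\}$.
\end{corollary}

The proof builds on several earlier ideas. Distributing the terms of a sequence into sets so that their sumset is as large as possible is the basis of Grynkiewicz's partition theorem \cite{Gr1}. Enlarging a set of reachable points by means of an unused object is familiar from work on rainbow paths, such as \cite{AKZ}. Reducing an optimal configuration to a small certificate and then testing it against a spare colour is the pattern of the colorful Helly theorem for collapsible complexes \cite{KM}. Here we maximize the total size of all the partial product sets, and we do not require the sets to exhaust the sequence. No addition theorem and no structure theory of groups is needed.

\section{Notation and Preliminaries}

For integers $a$ and $b$, the set of integers $x$ with $a\leq x\leq b$ is written $[a,b]$. The length of a sequence $S$ is $|S|$, and $g^{[t]}$ stands for $t$ copies of $g$.

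It costs nothing to work with injective maps of a set in place of multiplications in a group, and this gives further results in Section~\ref{remarks}. In this section and the next we fix the following data:
\begin{itemize}
\item integers $\ell\geq k\geq 1$ and the index set $I=[1,\ell]$;
\item a set $\Omega$ and a point $\omega\in\Omega$;
\item an injective map $\varphi_{j,i}:\Omega\to\Omega$ for each $j\in[1,k]$ and $i\in I$.
\end{itemize}
The {\sl value} of a tuple $(i_1,\ldots,i_k)\in I^k$ is
$$v(i_1,\ldots,i_k)=(\varphi_{k,i_k}\circ\cdots\circ\varphi_{1,i_1})(\omega),$$
and we put
$$\Pi=\{v(i_1,\ldots,i_k): i_1,\ldots,i_k\in I\mbox{ pairwise distinct}\}.$$

A {\sl system} is a tuple $\mathbf A=(A_1,\ldots,A_k)$ of pairwise disjoint nonempty subsets of $I$. Their union, which may be smaller than $I$, is denoted by $Z(\mathbf A)$. Systems exist because $\ell\geq k$. For a system $\mathbf A$ we define finite subsets of $\Omega$ by
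\begin{equation}\label{rec}
R_0(\mathbf A)=\{\omega\},\qquad
R_j(\mathbf A)=\bigcup_{i\in A_j}\varphi_{j,i}\big(R_{j-1}(\mathbf A)\big)\quad\mbox{for } j\in[1,k],
\end{equation}
and we set
$$\rho(\mathbf A)=\sum_{j=1}^k|R_j(\mathbf A)|.$$
For two systems we write $\mathbf B\subseteq\mathbf A$ if $B_j\subseteq A_j$ for every $j$.

\begin{lemma}\label{basic}
Let $\mathbf A$ and $\mathbf B$ be systems.
\begin{itemize}
\item[(i)] $R_k(\mathbf A)\subseteq\Pi$.
\item[(ii)] If $\mathbf B\subseteq\mathbf A$, then $R_j(\mathbf B)\subseteq R_j(\mathbf A)$ for every $j\in[0,k]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{rec}, each element of $R_k(\mathbf A)$ has the form $v(i_1,\ldots,i_k)$ with $i_j\in A_j$ for all $j$. These indices are distinct, since the sets $A_j$ are pairwise disjoint.

(ii) This follows from \eqref{rec} by induction on $j$.
\end{proof}

The next lemma removes the indices that contribute nothing. It is the only place where injectivity is used.

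\begin{lemma}\label{prune}
For every system $\mathbf A$ there is a system $\mathbf B\subseteq\mathbf A$ such that $R_j(\mathbf B)=R_j(\mathbf A)$ for all $j\in[0,k]$ and
$$|Z(\mathbf B)|\leq |R_k(\mathbf A)|+k-1.$$
\end{lemma}

\begin{proof}
Write $R_j=R_j(\mathbf A)$. For each $j\in[1,k]$, choose an inclusion-minimal set $B_j\subseteq A_j$ with
\begin{equation}\label{cover}
\bigcup_{i\in B_j}\varphi_{j,i}(R_{j-1})=R_j.
\end{equation}
Since $R_j\neq\emptyset$, the set $B_j$ is nonempty. Hence $\mathbf B=(B_1,\ldots,B_k)$ is a system, and \eqref{cover} gives $R_j(\mathbf B)=R_j$ by induction on $j$.

Fix $j$, let $B_j=\{b_1,\ldots,b_t\}$, and put
$$U_s=\varphi_{j,b_1}(R_{j-1})\cup\cdots\cup\varphi_{j,b_s}(R_{j-1})\qquad\mbox{for } s\in[1,t].$$
Then $U_t=R_j$, and $|U_1|=|R_{j-1}|$ because $\varphi_{j,b_1}$ is injective. If $U_s=U_{s-1}$ for some $s\geq2$, then $B_j\setminus\{b_s\}$ also satisfies \eqref{cover}, contrary to the choice of $B_j$. So the sets $U_1,\ldots,U_t$ increase strictly, and therefore
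$$|B_j|\leq |R_j|-|R_{j-1}|+1.$$
Summing over $j\in[1,k]$ and using $|R_0|=1$, we obtain $|Z(\mathbf B)|\leq|R_k|+k-1$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}

There are only finitely many systems, so we may choose a system $\mathbf A$ for which $\rho(\mathbf A)$ is largest. Passing to the system given by Lemma~\ref{prune} does not change $\rho$. In view of Lemma~\ref{basic}~(i), we may therefore also assume that
\begin{equation}\label{small}
|Z(\mathbf A)|\leq|R_k(\mathbf A)|+k-1\leq|\Pi|+k-1.
\end{equation}
We keep this $\mathbf A$ fixed and write $R_j=R_j(\mathbf A)$ and $Z=Z(\mathbf A)$.

\begin{lemma}\label{closed}
If $i\in I\setminus Z$, then $\varphi_{j,i}(R_{j-1})\subseteq R_j$ for every $j\in[1,k]$.
\end{lemma}

\begin{proof}
Fix $j$, and let $\mathbf A'$ be obtained from $\mathbf A$ by adding $i$ to $A_j$. Since $i\notin Z$, the tuple $\mathbf A'$ is a system. By Lemma~\ref{basic}~(ii), we have $R_s\subseteq R_s(\mathbf A')$ for all $s$. As $\rho(\mathbf A')\leq\rho(\mathbf A)$, all these inclusions are equalities. Hence
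$$\varphi_{j,i}(R_{j-1})=\varphi_{j,i}\big(R_{j-1}(\mathbf A')\big)\subseteq R_j(\mathbf A')=R_j.\qedhere$$
\end{proof}

The proof of Lemma~\ref{closed} adds the index $i$ to only one set at a time. Its conclusions for different $j$ nevertheless concern the same sets $R_0,\ldots,R_k$, so they can be combined.

\begin{proposition}\label{action}
The following statements hold.
\begin{itemize}
\item[(i)] $|Z|\leq|\Pi|+k-1$, and $v(i_1,\ldots,i_k)\in\Pi$ for all $i_1,\ldots,i_k\in I\setminus Z$, distinct or not.
\item[(ii)] If $\Omega$ is finite and $\ell\geq|\Omega|+k-1$, then $v(i,\ldots,i)\in\Pi$ for some $i\in I$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The bound on $|Z|$ is \eqref{small}. Let $i_1,\ldots,i_k\in I\setminus Z$. Put $y_0=\omega$ and $y_j=\varphi_{j,i_j}(y_{j-1})$ for $j\in[1,k]$. Then $y_0\in R_0$, and by Lemma~\ref{closed}, $y_{j-1}\in R_{j-1}$ implies $y_j\in R_j$. Thus $v(i_1,\ldots,i_k)=y_k\in R_k$, and $R_k\subseteq\Pi$ by Lemma~\ref{basic}~(i).

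(ii) If $\Pi=\Omega$, then any $i$ will do. Otherwise $|Z|\leq|\Omega|+k-2<\ell$. So there is an index $i\in I\setminus Z$, and (i) applies to $(i,\ldots,i)$.
\end{proof}

The results stated in the introduction now follow.

\medskip

\noindent{\bf Proof of Theorem \ref{general}.}
Take $\Omega=G$, $\omega=1$ and $\varphi_{j,i}(y)=yf_j(i)$. These maps are injective, and
$$v(i_1,\ldots,i_k)=f_1(i_1)\cdots f_k(i_k).$$
The assertion is then Proposition~\ref{action}~(i).\qed

\medskip

\noindent{\bf Proof of Corollary \ref{count}.}
Let $S=g_1\bm\cdot\ldots\bm\cdot g_\ell$ and apply Theorem~\ref{general} with $f_j(i)=g_i^{w_j}$, so that $\Pi=\Pi_W(S)$. By \eqref{sum}, every $i\in[1,\ell]$ satisfies
$$f_1(i)\cdots f_k(i)=g_i^{w_1+\cdots+w_k}=1\notin\Pi.$$
Hence no index lies outside $Z$, and $\ell=|Z|\leq|\Pi_W(S)|+k-1$. If $\ell=|G|+k-2$, then $\Pi_W(S)$ is a subset of $G\setminus\{1\}$ with at least $|G|-1$ elements, so it equals $G\setminus\{1\}$.\qed

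\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
Let $S$ be a sequence over $G$ of length $|G|+k-1$, and suppose that $1\notin\Pi_W(S)$. Corollary~\ref{count} gives $|\Pi_W(S)|\geq|G|$. Thus $\Pi_W(S)=G$, which contradicts $1\notin\Pi_W(S)$.\qed

\section{Concluding Remarks}\label{remarks}

Other choices of $\Omega$ and $\varphi_{j,i}$ give further extensions of the Erd\H{o}s--Ginzburg--Ziv theorem. Recall that a {\sl loop} is a set with a binary operation, not necessarily associative, which has an identity and for which all left and right multiplications are bijective.

\begin{proposition}\label{variants}
Let $n,k\geq1$ and $\ell=n+k-1$. In each of the following situations there are pairwise distinct indices $i_1,\ldots,i_k\in[1,\ell]$ that satisfy the displayed relation.
\begin{itemize}
\item[(i)] $G$ is a group of order $n$, and $(a_{j,i})$ is a $k\times\ell$ matrix over $G$ with $a_{1,i}\cdots a_{k,i}=1$ for every $i$. The relation is
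$$a_{1,i_1}a_{2,i_2}\cdots a_{k,i_k}=1.$$
\item[(ii)] $H$ is a subgroup of index $n$ in a group $G$, not necessarily normal, $w_1,\ldots,w_k$ are integers, and $g_1,\ldots,g_\ell\in G$ satisfy $g_i^{w_1+\cdots+w_k}\in H$ for every $i$. The relation is
$$g_{i_1}^{w_1}\cdots g_{i_k}^{w_k}\in H.$$
\item[(iii)] $G$ is a group of order $n$, $g_1,\ldots,g_\ell\in G$, and $u_1,\ldots,u_k,w_1,\ldots,w_k$ are integers whose total sum is divisible by $\exp(G)$. The relation is
$$\big(g_{i_k}^{u_k}\cdots g_{i_1}^{u_1}\big)\big(g_{i_1}^{w_1}\cdots g_{i_k}^{w_k}\big)=1.$$
\item[(iv)] $Q$ is a loop of order $n$ in which $(\cdots((xx)x)\cdots)x=1$, with $k$ factors, for every $x\in Q$, and $g_1,\ldots,g_\ell\in Q$. The relation is
$$(\cdots((g_{i_1}g_{i_2})g_{i_3})\cdots)g_{i_k}=1.$$
\end{itemize}
\end{proposition}

\begin{proof}
We use the following data.
\begin{center}
\begin{tabular}{llll}
(i) & $\Omega=G$, & $\omega=1$, & $\varphi_{j,i}(y)=ya_{j,i}$;\\[2pt]
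(ii) & $\Omega=\{Hy:y\in G\}$, & $\omega=H$, & $\varphi_{j,i}(Hy)=Hyg_i^{w_j}$;\\[2pt]
(iii) & $\Omega=G$, & $\omega=1$, & $\varphi_{j,i}(y)=g_i^{u_j}yg_i^{w_j}$;\\[2pt]
(iv) & $\Omega=Q$, & $\omega=1$, & $\varphi_{j,i}(y)=yg_i$.
\end{tabular}
\end{center}
In each case $|\Omega|=n$, the maps $\varphi_{j,i}$ are injective, and the hypothesis gives $v(i,\ldots,i)=\omega$ for every $i$. By Proposition~\ref{action}~(ii) we have $\omega\in\Pi$, which is the required relation.
\end{proof}

The terms in Theorem~\ref{main} can be found efficiently. Start with any system and reduce it as in Lemma~\ref{prune}. If $1\in R_k$, a solution is read off from \eqref{rec}. Otherwise at most $|G|+k-2$ indices are in use, so there is an unused index $i$. Since $v(i,\ldots,i)=1\notin R_k$, there is a $j$ with $R_{j-1}g_i^{w_j}\not\subseteq R_j$. Add $i$ to $A_j$ and repeat. Each round increases $\rho$, so there are at most $k|G|$ rounds.

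Theorem~\ref{main} gives the best bound of the form $k+c(G)$ that holds for all $W$ satisfying \eqref{sum}, but it does not determine $\mathsf E_W(G)$ for an individual $W$. The unweighted result of \cite{Q} suggests that a smaller bound may hold when $G$ is non-cyclic and $k\geq|G|$. By Remark~\ref{sharp}, some lower bound on $k$ is necessary for such an improvement. We leave this question open.

\end{document}
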